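\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\bi}{\mathbf i}
\newcommand{\ff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}

\begin{document}

\title[Extremal supports for product summability]{Extremal Supports for Product Summability\\ in Prescribed Combinatorial Dimension}
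\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbosa, Pellegrino, Raposo and Teixeira computed the supremum of the exponents $p$ for which some subset of $\N^m$ of combinatorial dimension $d$ is $p$-product summable. For every $m\ge2$ and $d\in[1,m]$ we construct one support, with counting function of order $n^d$, that is optimal for all permutation-invariant norms at once: up to rearrangement and a constant, its multilinear form is dominated by that of any support with at least the same growth. The form is bounded on $\ell_{p_1}\times\cdots\times\ell_{p_m}$ exactly when
\[
 \sum_{j=1}^m\frac1{p_j}\ge d
 \qquad\text{and}\qquad
 \sum_{j\in S}\frac1{p_j}\ge1\quad\text{whenever }|S|=m-\lceil d\rceil+1,
\]
and no support of dimension $d$ does better. In particular, the supremum is always attained. We also determine, up to a factor depending only on $m$, the least norm of a zero-one form with a given number of nonzero coefficients, for all $p_j\in[1,\infty]$.
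\end{abstract}

\maketitle

\section{Introduction}

A set $\Lambda\subset\N^m$ determines the positive form
\[
 \A_\Lambda(x):=\sum_{\bi\in\Lambda}\prod_{j=1}^m|x^{(j)}_{i_j}|,
 \qquad x=(x^{(1)},\ldots,x^{(m)})\in c_{00}^m .
\]
In his study of Hardy--Littlewood inequalities on prescribed supports, Bayart \cite{Bayart} asked how small this form can be when $\Lambda$ is required to be large. Size is measured by Blei's combinatorial dimension \cite{Blei}.

\begin{definition}
The \emph{counting function} of a nonempty set $\Lambda\subset\N^m$ is
\[
 \Lambda(n):=\max\bigl\{|\Lambda\cap(A_1\times\cdots\times A_m)|:\ |A_1|,\ldots,|A_m|\le n\bigr\},
\]
and its \emph{combinatorial dimension} is $\dim(\Lambda):=\limsup_n\log\Lambda(n)/\log n$.
\end{definition}

One might expect the best support to depend on the norms placed on the variables. We show that, up to constants, it does not. We first describe what happens on $\ell_p$ spaces, where the answer is explicit, and then state the general comparison. Throughout, $m\ge2$, $d\in[1,m]$, and
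\[
 k:=\lceil d\rceil,\qquad r:=m-k+1,\qquad \delta:=d-k+1\in(0,1].
\]

\subsection{The product-summability region}

For $\bp=(p_1,\ldots,p_m)\in[1,\infty]^m$, let $\|\Lambda\|_\bp$ be the least $C\in[0,\infty]$ with $\A_\Lambda(x)\le C\prod_j\|x^{(j)}\|_{p_j}$ for all $x$. Call $\Lambda$ \emph{$\bp$-product summable} if $\|\Lambda\|_\bp<\infty$. Problem~5.2 of \cite{Bayart} concerns the supremum $\mathrm{prod}(m,d)$ of those $p$ for which some support of dimension $d$ is $(p,\ldots,p)$-product summable. Barbosa, Pellegrino, Raposo and Teixeira \cite[Theorem~A]{BPRT} proved that
\begin{equation}\label{eq:prod}
 \mathrm{prod}(m,d)=\min\left\{\frac md,\ m-\lceil d\rceil+1\right\}.
\end{equation}

Their proof uses different supports in different ranges of $d$. Algebraic ones, based on the discrete H\"older--Brascamp--Lieb inequality \cite{CDKTY}, reach the critical exponent at integer dimensions and at many rational ones. Thinning reaches it for $d\le m/(m-1)$ and for $d>m-1$. Elsewhere a support is built for each subcritical exponent. Two further endpoint cases can be extracted from the literature. For $2<d<m/2$ one may take a disjoint union of algebraic supports whose dimensions increase to $d$. For $m/2\le d<m-1$ one may use the Euclidean bound for sparse random tensors of Lucca and Pesenti \cite{LP}.

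Our first theorem treats all dimensions and all anisotropic exponents, boundary included, on a support that does not depend on $\bp$. Write $\sigma_l=\sigma_l(\bp)$ for the sum of the $l$ smallest of the numbers $1/p_1,\ldots,1/p_m$.

\begin{maintheorem}\label{thm:A}
There is a support $\Lambda_d\subset\N^m$ with
\begin{equation}\label{eq:growth}
 2^{-m}n^d\le\Lambda_d(n)\le C_{m,d}\,n^d\qquad(n\in\N)
\end{equation}
such that, for every $\bp\in[1,\infty]^m$, the following are equivalent:
\begin{enumerate}
\item[(a)] some support of combinatorial dimension $d$ is $\bp$-product summable;
\item[(b)] $\sigma_m\ge d$ and $\sigma_r\ge1$;
\item[(c)] $\|\Lambda_d\|_\bp\le C_m$.
\end{enumerate}
\end{maintheorem}

For $p_1=\cdots=p_m=p$, condition (b) reads $p\le\min\{m/d,r\}$. This recovers \eqref{eq:prod} and shows that the supremum is a maximum for every $m$ and $d$.

\subsection{The finite problem}

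Theorem~\ref{thm:A} comes from a finite statement that also covers the unbounded range. Put
\[
 \beta=\beta(d,\bp):=\max\{0,\ d-\sigma_m,\ \delta(1-\sigma_r)\}.
\]

\begin{maintheorem}\label{thm:B}
Let $n\ge2$. Every $F\subset[n]^m$ with $|F|\ge n^d$ satisfies $\|F\|_\bp\ge n^\beta$. There is a set $E=E_{n,d}\subset[n]^m$ with $|E|=\lceil n^d\rceil$ such that
\[
 \|E\|_\bp\le C_m\,n^{\beta}\qquad\text{for all }\bp\in[1,\infty]^m .
\]
\end{maintheorem}

The constant does not depend on $d$ or $\bp$, so the theorem applies uniformly to every cardinality between $n$ and $n^m$. The analogous problem with unimodular coefficients is studied in \cite{BPRT,BNRS}. Cancellation changes the exponent there, and we do not consider it.

\subsection{Extremality for all symmetric norms}

Let $\A^*_F(x)$ be the supremum of $\A_F$ over all rearrangements of the vectors $x^{(1)},\ldots,x^{(m)}$, each permuted separately. Our strongest result says that the same sets are extremal before any norm is chosen.

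\begin{maintheorem}\label{thm:C}
The sets $E_{n,d}$ and $\Lambda_d$ can be chosen to have the following additional properties.
\begin{enumerate}
\item[(i)] For every $F\subset[n]^m$ with $|F|\ge n^d$ and all vectors $x^{(1)},\ldots,x^{(m)}$ indexed by $[n]$,
\[
 \A_{E_{n,d}}(x)\le C_{m,d}\,\A_F^*(x).
\]
\item[(ii)] If $\Lambda\subset\N^m$ satisfies $\Lambda(n)\ge cn^d$ for all $n$, where $0<c\le1$, then
\[
 \A_{\Lambda_d}(x)\le \frac{C_{m,d}}{c}\,\A_\Lambda^*(x)\qquad(x\in c_{00}^m).
\]
\end{enumerate}
\end{maintheorem}

\begin{corollary}
Let $\|\cdot\|_{X_1},\ldots,\|\cdot\|_{X_m}$ be permutation-invariant quasi-norms on $c_{00}$, for instance Lorentz, Orlicz or Marcinkiewicz norms. An inequality $\A_\Lambda(x)\le C\prod_j\|x^{(j)}\|_{X_j}$ holds for some support with $\inf_n\Lambda(n)/n^d>0$ if and only if one holds for $\Lambda_d$.
\end{corollary}

The growth hypothesis in (ii) cannot be weakened: on indicator functions, a domination $\A_{\Lambda_d}\le C\A^*_\Lambda$ gives $\Lambda_d(n)\le C\Lambda(n)$. We do not determine best constants; the algebraic supports of \cite{BPRT} have constant one where they exist. We also leave open whether the constant in Theorem~\ref{thm:C} can be made independent of $d$.

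Our supports are random, as in Blei--K\"orner \cite{BK}, with crowded fibers removed. All upper estimates rest on one discrepancy inequality. It descends from the Kahn--Szemer\'edi method \cite{FKS,FO}; the idea of avoiding logarithmic losses by bounding many boxes jointly is used by Zhou and Zhu \cite{ZZ} for Euclidean norms. The two necessary conditions in Theorem~\ref{thm:A} and the gluing of finite blocks follow \cite{Bayart,BPRT}. For Theorem~\ref{thm:C} the main task is a converse to the discrepancy inequality: every concentration that it permits in $E_{n,d}$ must be reproduced inside an arbitrary $F$, on all scales simultaneously.

\medskip
\noindent\textbf{Notation.}
We write $[n]=\{1,\ldots,n\}$ and $\log_+=\max\{\log,0\}$. Subscripts on a constant list the parameters on which it depends. For $B\subset[m]$, a \emph{$B$-fiber} of $[n]^m$ is obtained by prescribing the coordinates in $B$.

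\section{Sparse blocks and joint discrepancy}\label{sec:blocks}

Fix $n\ge2$. Put
\[
 K:=2^{m+10},\qquad \D:=\{1,2,4,\ldots\}\cap[1,n],\qquad L(u):=\log\frac{en}{u},
\]
and $\mu(Q):=n^{d-m}|Q|$ for $Q\subset[n]^m$. The function $uL(u)$ increases on $[1,n]$. Since $L(w)\le L(u)(1+\log(u/w))$ for $w\le u\le n$, we have, with all variables in $\D$,
\begin{equation}\label{eq:dyadic}
 \sum_{w\le u}wL(w)\le4uL(u),
 \qquad
 \sum_{u\ge w}\frac{L(w)}{uL(u)}\le\frac4w .
\end{equation}

\begin{definition}
A \emph{scale system} is a family of maps $v_1,\ldots,v_m:[n]\to\D$. For $\varnothing\ne B\subset[m]$, the \emph{$B$-cell} and the \emph{$B$-level} of $\bi\in[n]^m$ are
\[
 Q_B(\bi):=\{z\in[n]^m:\ v_j(z_j)=v_j(i_j)\text{ for all }j\in B\},
 \qquad u_B(\bi):=\max_{j\in B}v_j(i_j).
\]
If $\bi\in E\subset[n]^m$, its \emph{$B$-excess} is
\[
 h_B(\bi):=\log_+\frac{|E\cap Q_B(\bi)|}{K\mu(Q_B(\bi))}.
\]
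\end{definition}

Summing cell by cell, we see that every $P\subset E$ satisfies
\begin{equation}\label{eq:volume}
 \sum_{\bi\in P}e^{-h_B(\bi)}\le K\mu\Bigl(\bigcup_{\bi\in P}Q_B(\bi)\Bigr).
\end{equation}

\begin{proposition}\label{prop:block}
There is $E\subset[n]^m$ with $|E|=\lceil n^d\rceil$ such that:
\begin{enumerate}
\item[(1)] for every $B$, each $B$-fiber contains at most $K\max\{1,n^{d-|B|}\}$ points of $E$;
\item[(2)] for every scale system, every nonempty $B$ and every $u\in\D$,
\begin{equation}\label{eq:joint}
 \sum_{\bi\in E:\ u_B(\bi)=u}h_B(\bi)
 \le C_m\Bigl(\sum_{j=1}^m\ \sum_{a:\,v_j(a)\le u}L(v_j(a))+\frac{u^2}{n}+\sqrt u\Bigr).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega$ contain each point of $[n]^m$ independently with probability $q:=\min\{1,8n^{d-m}\}$.

\proofstep{1}{Joint discrepancy}
For nonempty $Q$, the count $N_Q:=|\Omega\cap Q|$ satisfies $\Pp\{N_Q=s\}\le(8e\mu(Q)/s)^s$ for $s\ge1$. Hence
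\[
 \E\exp\Bigl(N_Q\log_+\frac{N_Q}{K\mu(Q)}\Bigr)\le1+\sum_{s\ge1}(8e/K)^s\le2 .
\]
Fix $B$ and $u$. The cells of level $u$ depend only on the record $\omega$ that lists the pairs $(j,a)$ with $v_j(a)\le u$, together with these values. They are disjoint, and there are at most $(1+\log_2u)^m$ of them. Let $X_\omega$ be the left side of \eqref{eq:joint} for $\Omega$, and let $H_\omega$ be the double sum on the right. Independence gives $\E e^{X_\omega}\le2^{(1+\log_2u)^m}$, while
\[
 \sum_\omega e^{-2H_\omega}
 \le\Bigl(1+\sum_{w\in\D,\,w\le u}\Bigl(\frac{w}{en}\Bigr)^2\Bigr)^{mn}
 \le e^{mu^2/n}.
\]
By Markov's inequality, the probability that $X_\omega>2H_\omega+mu^2/n+C\sqrt u$ for some $\omega$ is at most $2^{(1+\log_2u)^m}e^{-C\sqrt u}$. For $C$ large in terms of $m$, the sum of these bounds over $B$ and $u$ is at most $1/8$. Thus $\Omega$ satisfies (2) with probability at least $7/8$. Property (2) passes to subsets, since $N\log_+(N/K\mu)$ is nondecreasing in $N$.

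\proofstep{2}{Removal of crowded fibers}
Call a point of $\Omega$ \emph{crowded} if it lies in a fiber in which $\Omega$ exceeds the bound in (1). If $q=1$, no point is crowded and $|\Omega|=n^m\ge\lceil n^d\rceil$.

Suppose $q<1$. Given that $\bi\in\Omega$, its $B$-fiber contains on average at most $8n^{d-|B|}$ other points of $\Omega$. So $\bi$ is crowded with conditional probability at most $2^{m+3}/(K-1)$, and the expected number of crowded points is at most $n^d/8$. With probability at least $7/8$ there are at most $n^d$ of them. Chebyshev's inequality gives $|\Omega|\ge4n^d$ with probability at least $3/4$.

In either case some outcome satisfies (2) and has at least $\lceil n^d\rceil$ uncrowded points. Let $E$ consist of $\lceil n^d\rceil$ of them.
\end{proof}

From now on $E=E_{n,d}$ is such a set. Both properties survive permutations of the $m$ copies of $[n]$. A $B$-cell is a union of $B$-fibers, so (1) implies
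\begin{equation}\label{eq:no-excess}
 h_B=0\qquad\text{if }1\le|B|\le d .
\end{equation}

\section{Finite-block estimates on $\ell_p$ spaces}\label{sec:lp}

We convert Proposition~\ref{prop:block} into a summable majorant. Write $V_B(\bi):=\prod_{j\in B}v_j(i_j)$.

\begin{lemma}\label{lem:majorant}
Suppose that a scale system satisfies $\sum_a1/v_j(a)\le4$ for every $j$. Then there is $t:E\to(0,\infty)$ with $\sum_{\bi\in E}1/t(\bi)\le C_m$ such that, at every point of $E$ and for every nonempty $B$,
\begin{align}
 t&\le V_B&&\text{if }|B|=k,\label{eq:t1}\\
 t&\le n^\delta V_B&&\text{if }|B|=k-1,\label{eq:t2}\\
 t&\le n^{d-|B|}V_B\exp\bigl(u_BL(u_B)/t\bigr)&&\text{in all cases}.\label{eq:t3}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
 \frac1t:=\sum_{|B|=k}\frac1{V_B}
 +\sum_{B\ne\varnothing}\frac{e^{-h_B}}{n^{d-|B|}V_B}
 +\sum_{B\ne\varnothing}\frac{h_B}{u_BL(u_B)} .
\]
Then \eqref{eq:t1} holds, $t\le n^{d-|B|}V_Be^{h_B}$, and $h_B\le u_BL(u_B)/t$. This gives \eqref{eq:t3} and, by \eqref{eq:no-excess}, also \eqref{eq:t2}.

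Now fix $B$ and sum each term over $E$. By Proposition~\ref{prop:block}(1), a term of the first kind contributes at most $K\prod_{j\in B}\sum_a1/v_j(a)\le K4^m$. The same bound holds for a term of the second kind, by \eqref{eq:volume} applied in each cell. For the third kind, divide \eqref{eq:joint} by $uL(u)$ and sum over $u$. By \eqref{eq:dyadic} the result is at most
\[
 C_m\Bigl(\sum_{j,a}\frac4{v_j(a)}+\sum_{u\in\D}\Bigl(\frac un+\frac1{\sqrt u}\Bigr)\Bigr)\le C_m(16m+6).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\theta_j:=1/p_j$ and relabel so that $\theta_1\le\cdots\le\theta_m$.

\proofstep{1}{The lower bound}
Basis vectors give $\|F\|_\bp\ge1$, and constant vectors give $\|F\|_\bp\ge n^{d-\sigma_m}$. Some choice of the last $k-1$ coordinates is shared by $M\ge n^\delta$ points of $F$. Testing on the indicators of the coordinate projections of these points gives $\|F\|_\bp\ge M^{1-\sigma_r}$. When $\sigma_r\le1$, this is at least $n^{\delta(1-\sigma_r)}$.

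\proofstep{2}{Reduction to a pointwise inequality}
Let $\|x^{(j)}\|_{p_j}\le1$. Let $v_j(a)$ be the largest element of $\D$ not exceeding $|x^{(j)}_a|^{-p_j}$, the latter being read as $\infty$ if $p_j=\infty$ or $x^{(j)}_a=0$. Then $\sum_a1/v_j(a)\le4$ and $|x^{(j)}_a|\le v_j(a)^{-\theta_j}$. By Lemma~\ref{lem:majorant}, it suffices to prove at each $\bi\in E$ that
\begin{equation}\label{eq:pointwise}
 t\prod_{j=1}^mv_j^{-\theta_j}\le e\,n^\beta,
 \qquad\text{where }t=t(\bi),\ v_j=v_j(i_j).
\end{equation}
This is clear if $t\le1$. If $t\ge n$, then \eqref{eq:t3} with $B=[m]$ gives $t\le en^{d-m}\prod_jv_j$, and the left side of \eqref{eq:pointwise} is at most $en^{d-\sigma_m}$. So let $1<t<n$. If $k=1$, then \eqref{eq:t1} gives $t\le\min_jv_j$, and the left side is at most $t^{1-\sigma_m}\le n^\beta$. We may therefore assume $k\ge2$.

\proofstep{3}{The intermediate range}
Set $B:=\{j:v_j<t\}$, $g_j:=\max\{1,t/v_j\}\in[1,t]$, and $g:=\prod_jg_j=t^{|B|}/V_B$. We claim that
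\begin{equation}\label{eq:g}
 g\le e\,t^{k-2}\min\{t,n^\delta\}.
\end{equation}
For $|B|\le k-2$ use $g\le t^{|B|}$. For $|B|=k-1$ use this bound and \eqref{eq:t2}. For $|B|\ge k$ we have $u_BL(u_B)\le tL(t)$, so the exponential in \eqref{eq:t3} is at most $en/t$. Therefore
\[
 g\le e\,n^\delta t^{k-2}(t/n)^{|B|-k}.
\]
If $|B|\ge k+1$, this implies \eqref{eq:g} because $n^\delta\le n$. If $|B|=k$, combine it with $g\le t^{k-1}$, which is \eqref{eq:t1}. The claim follows.

Exactly $k-2$ indices exceed $r+1$. Consequently
\[
 t\prod_jv_j^{-\theta_j}
 \le t^{1-\sigma_m}\prod_jg_j^{\theta_j}
 \le t^{1-\sigma_m}g^{\theta_{r+1}}\prod_{j>r+1}t^{\theta_j-\theta_{r+1}}
 \le e\,t^{1-\sigma_{r+1}}\min\{t,n^\delta\}^{\theta_{r+1}}.
\]
The last expression is monotone on $[1,n^\delta]$ and on $[n^\delta,n]$. Its values at $t=1$ and $t=n^\delta$ are $e$ and $en^{\delta(1-\sigma_r)}$. At $t=n$ the exponent of $n$ is at most
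\[
 1+\delta-\sigma_{r+1}\le1+\delta+(k-2)-\sigma_m=d-\sigma_m .
\]
This proves \eqref{eq:pointwise}.
\end{proof}

\begin{corollary}\label{cor:box}
If $A_j\subset[n]$ and $|A_j|\le s$ for all $j$, where $1\le s\le n$, then $|E\cap(A_1\times\cdots\times A_m)|\le C_{m,d}\,s^d$.
\end{corollary}

\begin{proof}
Let $w$ be the largest element of $\D$ not exceeding $s$. Apply Lemma~\ref{lem:majorant} with $v_j=w$ on $A_j$ and $v_j=\max\D$ elsewhere. It is enough to show that $t\le C_dw^d$ at the points of the box. If $d=k$, this is \eqref{eq:t1}. If $d<k$, then \eqref{eq:t3} with $|B|=k$ reads
\[
 t\le w^d(w/n)^{k-d}(en/w)^{w/t}.
\]
Hence either $t\le w/(k-d)$ or $t\le ew^d$.
\end{proof}

\section{Random rankings of an arbitrary support}\label{sec:rankings}

In this section and the next, $F$ is a \emph{multiset} of $\lceil n^d\rceil$ points of $[n]^m$, and repeated points count as distinct. The vectors $x^{(j)}$ are nonnegative and nonincreasing, and $x^{(j)}_s:=0$ for $n<s\le\infty$.

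A \emph{ranking} is a map $\rho:[n]\to\N\cup\{\infty\}$. Its \emph{congestion} is
\[
 \kappa(\rho):=\sup_{s\in\N}\frac{|\{a:\rho(a)\le s\}|}{s}.
\]
For a family of rankings write $\rho(\ff):=(\rho_j(f_j))_j$. Rankings of bounded congestion are as good as permutations:
\begin{equation}\label{eq:congestion}
 \sum_{\ff\in F}\prod_{j=1}^mx^{(j)}_{\rho_j(f_j)}\le\A_F^*(x)\prod_{j=1}^m\bigl(1+\kappa(\rho_j)\bigr).
\end{equation}
Indeed, put $b=\lfloor\kappa(\rho_j)\rfloor+1$. The $s$th smallest value of $\rho_j$ is at least $\lceil s/b\rceil$. Splitting according to $s$ modulo $b$ bounds the vector $(x^{(j)}_{\rho_j(a)})_a$ by a sum of $b$ rearrangements of $x^{(j)}$. Now use multilinearity.

The first lemma reduces the comparison of two forms to a comparison of level sets.

\begin{lemma}\label{lem:compare}
Let $G\subset[n]^m$, $\varnothing\ne B\subset[m]$, $C\in\N$, and $y_B(z):=\prod_{j\in B}x^{(j)}_{z_j}$. Assume that
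\begin{equation}\label{eq:thin}
 |\{\bi\in G:i_j\le s\}|\le Cs\qquad(j\notin B,\ s\in\N).
\end{equation}
Assume also that there are random rankings $(\rho_j)_{j\in B}$ with $\E\prod_{j\in B}(1+\kappa(\rho_j))\le C$ and
\begin{equation}\label{eq:levelsets}
 \Pp\Bigl\{|\{\ff\in F:y_B(\rho(\ff))\ge\lambda\}|\ge\tfrac1C|\{\bi\in G:y_B(\bi)\ge\lambda\}|\Bigr\}\ge\frac1C
 \qquad(\lambda>0).
\end{equation}
Then $\A_G(x)\le2^mC^3\A_F^*(x)$.
\end{lemma}

\begin{proof}
Let $(y_s)$ and $(Y_s)$ list the values of $y_B$ on $G$ and of $y_B\circ\rho$ on $F$ in nonincreasing order, followed by zeros. Put $w_s:=\prod_{j\notin B}x^{(j)}_s$. Taking $\lambda=y_s$ in \eqref{eq:levelsets} gives $y_s\le C\,\E Y_{\lceil s/C\rceil}$. By \eqref{eq:thin} and the rearrangement inequality for several nonnegative sequences,
\[
 \A_G(x)\le\sum_sy_sw_{\lceil s/C\rceil}\le C^2\,\E\sum_sY_sw_s .
\]
For $j\notin B$, let $\rho_j(a)$ be the first position, in the ordered list of $F$, of a point with $f_j=a$, and let it be $\infty$ if there is none. These rankings have congestion at most $1$, and the $s$th point of the list contributes at least $Y_sw_s$ to the left side of \eqref{eq:congestion}. Take expectations in \eqref{eq:congestion}.
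\end{proof}

Let $\xi_j(a)$, for $j\in[m]$ and $a\in[n]$, be independent labels, uniform on $[n]$. The count $|\{a:\xi_j(a)\le2^l\}|$ has mean and variance at most $2^l$. Hence
\begin{equation}\label{eq:kappa}
 \E\kappa(\xi_j)\le2+2\sum_{l\ge0}2^{-l/2}<9 .
\end{equation}
If $F$ is clustered, an expectation over these labels may be carried by rare events, which is not enough for \eqref{eq:levelsets}. The next two lemmas correct this.

Choose a \emph{root} $\ff^*\in F$ uniformly and independently of the labels. Let $\xi^\circ$ be obtained from $\xi$ by resetting the $m$ labels $\xi_j(f^*_j)$ to $1$. The following is a size-biasing, or planting, argument; compare \cite{MNSZ}. Its advantage here is that one root serves all monotone statistics.

\begin{lemma}\label{lem:root}
Let $\phi:[n]^m\to[0,\infty)$ be nonincreasing in each variable, and put $X(\xi):=\sum_{\ff\in F}\phi(\xi(\ff))$. Then $X(\xi^\circ)\ge\frac12\E X(\xi)$ with probability at least $1/2$.
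\end{lemma}

\begin{proof}
We may assume $\phi\ne0$. Form $\tilde\xi$ from $\xi$ by resampling the labels of the root with probabilities proportional to $\phi$. The law of $\tilde\xi$ has density $X/\E X(\xi)$ with respect to that of $\xi$. So $X(\tilde\xi)<\frac12\E X(\xi)$ has probability at most $1/2$. Finally $X(\xi^\circ)\ge X(\tilde\xi)$, because $\xi^\circ\le\tilde\xi$.
\end{proof}

The second lemma uses Marton's sequential coupling \cite{Marton}.

\begin{lemma}\label{lem:coupling}
Let $\xi$ be uniform on $[n]^{[n]}$, and let $\mathcal E\subset[n]^{[n]}$ have probability at least $n^{-m}$. With probability at least $1/2$, there is $\zeta\in\mathcal E$ such that $\xi(a)\le3\zeta(a)$ for all but at most $2m\log n$ indices $a$.
\end{lemma}

\begin{proof}
For $\zeta$ uniform on $\mathcal E$, let $g_a(s)/n$ be the conditional probability that $\zeta(a)=s$, given $\zeta(1),\ldots,\zeta(a-1)$. We have $(g-3)_+\le g\log g-g+1$ for $g\ge0$. The chain rule for entropy therefore gives
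\[
 \sum_a\E\,\frac1n\sum_s(g_a(s)-3)_+
 \le\sum_a\E\,\frac1n\sum_sg_a(s)\log g_a(s)
 =\log\frac1{\Pp(\mathcal E)}\le m\log n .
\]
Let $U_1,\ldots,U_n$ be independent and uniform on $(0,1]$, and put $\xi(a):=\lceil nU_a\rceil$. Generate $\zeta$ successively as follows. At stage $a$, cut $(0,1]$ into intervals of lengths $\min\{g_a(s),3\}/n$ for $s=1,\ldots,n$, followed by intervals of lengths $(g_a(s)-3)_+/n$ for $s=1,\ldots,n$. Let $\zeta(a)$ be the index $s$ of the interval containing $U_a$. Then $\zeta$ is uniform on $\mathcal E$. When $U_a$ falls in the first group of intervals, $U_a\le3\zeta(a)/n$, so $\xi(a)\le3\zeta(a)$. The expected number of other indices is at most $m\log n$, and Markov's inequality finishes the proof.
\end{proof}

\section{The rearrangement inequality}\label{sec:rearrangement}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
We prove the statement for multisets $F$. After discarding points and permuting coordinates, we are in the setting of Section~\ref{sec:rankings}. Constants $C$ may depend on $m$ and $d$. Since $\A_E(x)\le n^m\prod_jx_1^{(j)}\le n^m\A^*_F(x)$, we may take $n$ large in terms of $m$ and $d$.

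In every coordinate use the scale $v(a)$, the largest power of two not exceeding $a$. By \eqref{eq:joint} and \eqref{eq:dyadic}, there is $C_0=C_0(m)$ with
\begin{equation}\label{eq:budget}
 \sum_{\bi\in E:\ u_B(\bi)=u}h_B(\bi)\le C_0\,uL(u).
\end{equation}
Put $\eta:=(\lfloor d\rfloor+1-d)/20\in(0,1/20]$. Fix $h_0\ge\max\{C_0,20\}$, depending only on $m$, such that $\log(8KL)\le L/20$ for all $L\ge h_0$.

\proofstep{1}{Decomposition of $E$}
We define sets $E_B$ in order of decreasing $|B|$, beginning with $E_{[m]}:=E$. Given $E_B$, put
\[
 G_B:=\{\bi\in E_B:h_B(\bi)\le h_0\}.
\]
If $|B|\le d$, then $G_B=E_B$ by \eqref{eq:no-excess}. Otherwise $|B|\ge2$ and $|B|-d\ge20\eta$. For $\bi\in E_B\setminus G_B$, let $j,j'\in B$ be the positions of its largest and second largest coordinates in $B$, with ties broken by position. Its level is $u=u_B(\bi)=v(i_j)$. Call $\bi$ \emph{exceptional} if
\[
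 h_B(\bi)>\eta L(u)\qquad\text{or}\qquad i_{j'}<n^{\eta/m}.
\]
Divide the other points of $E_B\setminus G_B$ into \emph{lists} according to $(j,j',u)$, and order each list by nonincreasing $y_B$. Declare the first $u$ points of each list exceptional too (all of them, if the list is shorter). The remaining points of the lists with given $j,j'$ form a set $G_{B,j,j'}$. Each exceptional point is passed on to $E_{B\setminus\{j\}}$. The process stops no later than $|B|=1$, and it partitions $E$ into at most $m^22^m$ sets $G_B$ and $G_{B,j,j'}$.

There are at most $Cu$ exceptional points of level $u$ in $E_B$. Indeed, at most $m^2u$ come from the lists, and by \eqref{eq:budget} at most $C_0u/\eta$ have $h_B>\eta L(u)$. The others satisfy $e^{h_B}\le(en)^\eta$. In their cells one coordinate from $B$ is below $2u$, and all other coordinates from $B$ are below $2n^{\eta/m}$. By \eqref{eq:volume}, their number is at most
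\[
 K(en)^\eta\cdot m2^m\,u\,n^{\eta+d-|B|}\le Cu .
\]
If $\bi\in E_B$ and $j\notin B$, then $\bi$ was exceptional at an earlier stage, at level $v(i_j)$. Summing over stages and levels shows that $E_B$ satisfies \eqref{eq:thin}. It remains to construct, for each part, random rankings as in Lemma~\ref{lem:compare}.

\proofstep{2}{Points of bounded excess}
For $G_B$ take $\rho_l:=\lceil\xi_l^\circ/2\rceil$, $l\in B$. Then $\kappa(\rho_l)\le2+2\kappa(\xi_l)$, so the congestion hypothesis follows from \eqref{eq:kappa} and independence.

Given $\lambda>0$, let $P:=\{\bi\in G_B:y_B(\bi)\ge\lambda\}$, and let $\phi$ be the indicator of $\{z:y_B(\lceil z/2\rceil)\ge\lambda\}$. This function is nonincreasing and equals $1$ on $Q_B(\bi)$ for $\bi\in P$. By \eqref{eq:volume},
\[
 \E\sum_{\ff\in F}\phi(\xi(\ff))\ge\mu\Bigl(\bigcup_{\bi\in P}Q_B(\bi)\Bigr)\ge\frac{e^{-h_0}}K|P|.
\]
Lemma~\ref{lem:root} now gives \eqref{eq:levelsets}.

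\proofstep{3}{Batches}
Fix $G=G_{B,j,j'}$ for the rest of the proof. Let $\bi^1,\bi^2,\ldots$ be its list of level $u$, including the first $u$ points. If the list is nonempty, then $u>n^{\eta/m}/2$. For each $N\in\{u,2u,4u,\ldots\}$ smaller than the length of the list, form the \emph{batch}
\[
 P:=\{\bi^s:N/2<s\le N\},\qquad\text{with}\quad\lambda_P:=y_B(\bi^N).
\]
The batches are disjoint, and there are at most $C\log^2n$ of them over all levels. The points in positions $N+1,\ldots,2N$ have weight at most $\lambda_P$. Therefore
\begin{equation}\label{eq:batches}
 |\{\bi\in G:y_B(\bi)\ge\lambda\}|\le2\sum_{P:\ \lambda_P\ge\lambda}|P|.
\end{equation}

Consider a batch $P$ of level $u$. Write $L=L(u)$, and let $\bar h$ be the mean of $h_B$ on $P$. Then $h_0<\bar h\le\eta L$, so $L\ge h_0$, and \eqref{eq:budget} gives $u/2\le|P|\le uL$. Define
\[
 R=R_P:=\frac{4KuL\,e^{\bar h}}{|P|},\qquad
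 \tau=\tau_P:=\Bigl\lfloor\frac{L}{4\log R}\Bigr\rfloor,\qquad
 S_P:=\Bigl\lceil\frac{|P|}{\tau}\Bigr\rceil .
\]
The choice of $h_0$ gives $e\le R\le8KLe^{\eta L}\le e^{L/10}$. Since $n/u=e^{L-1}$, it follows that
\begin{equation}\label{eq:parameters}
 2uR\le n,\qquad 2\le\tau\le L,\qquad \tau\ge\frac L{8\log R},\qquad R^\tau\le e^{L/4}.
\end{equation}
For large $n$ we have $|P|\ge L\ge\tau$, whence
\[
 S_P\le\frac{2|P|}{\tau}\le\frac{16|P|\bar h}{L}+16u\,\frac{|P|}{uL}\log\frac{4KuL}{|P|}.
\]
Sum this over the batches of level $u$. The first term is controlled by \eqref{eq:budget}. In the second, the sizes $|P|$ are distinct powers of two not exceeding $uL$. We obtain $C_1=C_1(m)$ such that
\begin{equation}\label{eq:stars-needed}
 \sum_{P\text{ of level }u}S_P\le C_1u .
\end{equation}
We shall imitate $P$ inside $F$ by $S_P$ groups of $\tau_P$ points, each group having a common $j$th coordinate.

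\proofstep{4}{A supply of stars}
Fix a batch $P$, and put $B':=B\setminus\{j\}$ and $B'':=B\setminus\{j,j'\}$. Consider the downward closed set
\[
 D:=\bigl\{z\in[n]^{B'}:\ \text{for some }\bi\in P,\ z_l<2v(i_l)\text{ for all }l\in B'\bigr\}.
\]
The union of the $B$-cells meeting $P$ has $\mu$-measure at most $n^{d-|B|}u|D|$. By \eqref{eq:volume} and Jensen's inequality,
\begin{equation}\label{eq:active}
 |F|\frac{|D|}{n^{|B'|}}\ge\frac nu\cdot\frac{|P|e^{-\bar h}}K=\frac{4nL}R\ge\frac{4n\tau}R .
\end{equation}
Given a labelling $\zeta$ of coordinate $j'$, call $\ff\in F$ \emph{$\zeta$-active} if its labels $\xi_l^\circ(f_l)$, $l\in B''$, and $\zeta(f_{j'})$ form an element of $D$. A \emph{star} is a set of $\tau$ active points with the same $j$th coordinate. Let $\Gamma(\zeta)$ be the largest number of disjoint stars. If $Z$ points are active, then $\Gamma(\zeta)\ge Z/\tau-n$.

Apply Lemma~\ref{lem:root} to the average of $\mathbf 1_D$ over coordinate $j'$. By \eqref{eq:active}, with probability at least $1/2$ the labels $(\xi_l^\circ)_{l\in B''}$ are such that a uniform $\zeta$ activates at least $2n\tau/R$ points on average. Fix such labels.

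We bound the mean of $\Gamma$ by random thinning, in the manner of Clarkson and Shor \cite{CS}. Let $\zeta'$ have independent entries, equal to each element of $[2u]$ with probability $R/n$ and to $\infty$ otherwise; this is possible by \eqref{eq:parameters}. Labels above $2u$ activate nothing. Hence $\zeta'$ activates at least $2n\tau$ points on average, and $\E\Gamma(\zeta')\ge n$. Now keep each label of $\zeta'$ independently with probability $1/R$, replacing it by $\infty$ otherwise. The resulting active set has the same law as for uniform $\zeta$. A star involves at most $\tau$ labels, so it survives with probability at least $R^{-\tau}$. Thus
\[
 \E\Gamma(\zeta)\ge nR^{-\tau}\ge ue^{3L/4-1}\ge ue^{L/2}+1 .
\]
Since $\Gamma\le|F|\le n^m$, the event $\{\zeta:\Gamma(\zeta)\ge ue^{L/2}\}$ has probability at least $n^{-m}$. We apply Lemma~\ref{lem:coupling} to this event and to $\xi_{j'}$, which is independent of the labels already fixed.

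Altogether, with probability at least $1/4$ the batch $P$ is \emph{successful}, meaning that there are a labelling $\zeta_P$ and a set $W_P\subset[n]$ with
\begin{equation}\label{eq:success}
 \Gamma(\zeta_P)\ge ue^{L/2},\qquad |W_P|\le2m\log n,\qquad \xi_{j'}\le3\zeta_P\ \text{ outside }W_P .
\end{equation}
The same $\xi$ and the same root are used for all batches.

\proofstep{5}{The rankings}
For each successful batch fix $\zeta_P$, $W_P$, and a family of at least $ue^{L/2}$ disjoint stars. Select $S_P$ of these stars uniformly at random, independently for different batches; there are enough, since $S_P\le uL\le ue^{L/2}$. Define:
\begin{itemize}
\item $\rho_l:=\lceil\xi_l^\circ/2\rceil$ for $l\in B''$;
\item $\rho_{j'}:=\lceil\xi_{j'}/6\rceil$, except that on $\bigcup_PW_P$ we take the minimum of this value and $\lceil n^{\eta/m}\rceil$;
\item $\rho_j(a)$ is the least level of a batch that selects a star with $j$th coordinate $a$, and is $\infty$ if there is none.
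\end{itemize}
For large $n$ we have $|\bigcup_PW_P|\le C\log^3n\le n^{\eta/m}$. Together with \eqref{eq:stars-needed}, this gives
\[
 \kappa(\rho_l)\le2+2\kappa(\xi_l)\quad(l\in B''),\qquad
 \kappa(\rho_{j'})\le1+6\kappa(\xi_{j'}),\qquad
 \kappa(\rho_j)\le2C_1 .
\]
The congestion hypothesis of Lemma~\ref{lem:compare} again follows from \eqref{eq:kappa}.

Let $\ff$ belong to a star selected by $P$, and let $\bi\in P$ witness that $\ff$ is $\zeta_P$-active. Then $\rho_l(f_l)\le i_l$ for all $l\in B$. For $l\in B''$ this follows from the definition of $D$, and for $l=j$ from $u\le i_j$. For $l=j'$ it follows from \eqref{eq:success} if $f_{j'}\notin W_P$, and from $i_{j'}\ge\lceil n^{\eta/m}\rceil$ otherwise. Consequently
\begin{equation}\label{eq:weight}
 y_B(\rho(\ff))\ge y_B(\bi)\ge\lambda_P .
\end{equation}

\proofstep{6}{Overlaps between batches}
Fix $\lambda>0$ and consider only the batches with $\lambda_P\ge\lambda$. Put $T:=\sum_PS_P\tau_P\ge\sum_P|P|$, and let $Y\le T$ be the number of distinct points of $F$ that these batches select.

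Condition on $\xi$ and the root. For $\ff\in F$, let $\pi_\ff$ be the sum over these batches of the probability that $P$ selects $\ff$. By \eqref{eq:stars-needed},
\[
 \pi_\ff\le\sum_{u\in\D}\ \sum_{P\text{ of level }u}\frac{S_P}{ue^{L(u)/2}}
 \le C_1\sum_{u\in\D}\sqrt{\frac u{en}}\le3C_1 .
\]
By independence, $\ff$ is selected with probability at least $1-e^{-\pi_\ff}\ge\pi_\ff/(1+3C_1)$. Moreover, $\sum_\ff\pi_\ff$ is the sum of $S_P\tau_P$ over the successful batches. Removing the conditioning, we get
\[
 \E Y\ge2c_1T,\qquad c_1:=\frac1{8(1+3C_1)}.
\]
Since $Y\le T$, it follows that $\Pp\{Y\ge c_1T\}\ge c_1$. By \eqref{eq:batches} and \eqref{eq:weight}, this is \eqref{eq:levelsets} for $G$.

Lemma~\ref{lem:compare} thus applies to every part of the partition from Step~1. Adding the resulting bounds completes the proof.
\end{proof}

\section{The infinite support}\label{sec:infinite}

Choose disjoint intervals $I_\nu\subset\N$ with $|I_\nu|=2^\nu$, $\nu\ge1$. Let $E_\nu\subset I_\nu^m$ be a copy of $E_{2^\nu,d}$, and set
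\[
 \Lambda_d:=\bigcup_{\nu\ge1}E_\nu .
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\proofstep{1}{The counting function}
If $2^\nu\le n<2^{\nu+1}$ with $\nu\ge1$, then $\Lambda_d(n)\ge|E_\nu|\ge2^{-m}n^d$; also $\Lambda_d(1)=1$. Conversely, let $|A_j|\le n$ and put $s_\nu:=\max_j|A_j\cap I_\nu|$. Then $\sum_\nu s_\nu\le mn$, and Corollary~\ref{cor:box} gives
\[
 |\Lambda_d\cap(A_1\times\cdots\times A_m)|\le C_{m,d}\sum_\nu s_\nu^d\le C_{m,d}(mn)^d .
\]
This proves \eqref{eq:growth}, and hence that (c) implies (a).

\proofstep{2}{Necessity}
Let $\Lambda$ have dimension $d$ and $\|\Lambda\|_\bp<\infty$. Indicator functions give $\Lambda(n)\le\|\Lambda\|_\bp n^{\sigma_m}$, so $\sigma_m\ge d$. Suppose that $\sigma_r<1$, and single out $k-1$ coordinates with the largest values of $1/p_j$. If $M$ points of $\Lambda$ agree in these coordinates, the test in Step~1 of the proof of Theorem~\ref{thm:B} gives $M^{1-\sigma_r}\le\|\Lambda\|_\bp$. So $M$ is bounded and $\Lambda(n)=O(n^{k-1})$, contradicting $d>k-1$. Thus (a) implies (b).

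\proofstep{3}{Sufficiency}
Under (b) we have $\beta=0$ and $\sum_j1/p_j\ge1$. Theorem~\ref{thm:B} and H\"older's inequality in $\nu$ give
\[
 \A_{\Lambda_d}(x)\le C_m\sum_\nu\prod_{j=1}^m\|x^{(j)}|_{I_\nu}\|_{p_j}\le C_m\prod_{j=1}^m\|x^{(j)}\|_{p_j},
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
The set $\Lambda$ is infinite, so $\Lambda(n)\ge n$. Put $M_\nu:=\lceil c\,2^{\nu d}/4\rceil$. Then
\[
 M_1+\cdots+M_\nu\le\frac c2\,2^{\nu d}+\nu\le\Lambda(2^\nu).
\]
We can therefore choose, successively, pairwise disjoint sets $F_\nu\subset\Lambda$ with $|F_\nu|=M_\nu$, each inside a box whose sides have $2^\nu$ elements. The boxes may overlap.

We may assume $x^{(j)}\ge0$. Apply the multiset form of part (i) to $F_\nu$ with every point repeated $\lceil4/c\rceil$ times. It provides rearrangements $x^{(j)}_\nu$ of $x^{(j)}|_{I_\nu}$, placed on the sides of the $\nu$th box, such that
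\[
 \A_{E_\nu}(x)\le C_{m,d}\lceil4/c\rceil\,\A_{F_\nu}(x_\nu).
\]
Let $z^{(j)}:=\max_\nu x_\nu^{(j)}$, taken coordinatewise. Different nonzero entries of $z^{(j)}$ come from different entries of $x^{(j)}$, so $z^{(j)}$ is dominated by a rearrangement of $x^{(j)}$. As the sets $F_\nu$ are disjoint,
\[
 \sum_\nu\A_{F_\nu}(x_\nu)\le\A_\Lambda(z)\le\A_\Lambda^*(x).
\]
Summing the preceding estimate over $\nu$ proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNRS}
A. Barbosa, D. N\'u\~nez-Alarc\'on, A. Raposo and J. Santos,
\emph{Sparse Kahane--Salem--Zygmund forms and weighted Hardy--Littlewood inequalities across the critical endpoint}, arXiv:2610.01500.

\bibitem{BPRT}
A. Barbosa, D. Pellegrino, A. Raposo and E. Teixeira,
\emph{Sharp summability on supports of prescribed combinatorial dimension}, arXiv:2609.06847.

\bibitem{Bayart}
F. Bayart, \emph{Summability of the coefficients of a multilinear form}, J. Eur. Math. Soc. \textbf{24} (2022), 1161--1188.

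\bibitem{Blei}
R. Blei, \emph{Analysis in Integer and Fractional Dimensions}, Cambridge University Press, 2001.

\bibitem{BK}
R. Blei and T. W. K\"orner, \emph{Combinatorial dimension and random sets}, Israel J. Math. \textbf{47} (1984), 65--74.

\bibitem{CDKTY}
M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick,
\emph{On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups}, arXiv:1510.04190.

\bibitem{CS}
K. L. Clarkson and P. W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem{FO}
U. Feige and E. Ofek, \emph{Spectral techniques applied to sparse random graphs}, Random Structures Algorithms \textbf{27} (2005), 251--275.

\bibitem{FKS}
J. Friedman, J. Kahn and E. Szemer\'edi, \emph{On the second eigenvalue in random regular graphs}, Proc. 21st ACM Symposium on Theory of Computing (1989), 587--598.

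\bibitem{LP}
K. Lucca and L. Pesenti, \emph{Norm bounds for sparse random tensors and spectral gap of random hypergraphs}, arXiv:2607.07308.

\bibitem{Marton}
K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{MNSZ}
E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem{ZZ}
Z. Zhou and Y. Zhu, \emph{Sharp spectral norm concentration and regularization of sparse random tensors}, arXiv:2609.20520.

\end{thebibliography}

\end{document}
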